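\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbf 1}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Data hiding among many parties]
{Sharp Bounds for Data Hiding among Many Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lancien and Winter proved that the norm describing how well $m$ parties can
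distinguish two quantum states by local operations and classical communication
(LOCC) is at least $18^{-m/2}$ times a multipartite Hilbert--Schmidt norm.
We determine the optimal dependence on the number of parties. The best
constant in this inequality is $2^{-m/2}$, for every $m$ and all local
dimensions. For the ordinary Hilbert--Schmidt norm the best constant has
order $(2/3)^{m/2}$. Both bounds are achieved by protocols in which each party
measures once. As a consequence, the data hiding ratio of $m$ qubits against
LOCC is $3^{m/2}$, up to a factor $O(\sqrt{m\log m})$. For an even number of
parties of local dimension $d$, the ratio exceeds the square root of the total
dimension by a factor exponential in $m$, uniformly in $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two orthogonal quantum states can be told apart with certainty by an observer
who holds the whole system. Terhal, DiVincenzo, and Leung discovered in 2001
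that such states may nevertheless look almost identical to two parties who
share the system and can only exchange classical messages \cite{TDL,DLT}.
This phenomenon is called data hiding. Eggeling and Werner extended it to any
number of parties \cite{EW}. The basic quantitative problem is to decide how
well a system of a given size can hide one bit.

Matthews, Wehner, and Winter formulated this problem as a comparison of norms
\cite{MWW}. They showed that, for two parties, the norm associated with LOCC
measurements dominates the Hilbert--Schmidt norm up to an absolute constant.
The order of the bipartite hiding ratio for arbitrary pairs of dimensions was
found by Lami, Palazuelos, and Winter \cite{LPW}. For $m$ parties, Lancien and
Winter \cite{LW} proved that every Hermitian operator $\Delta$ satisfies
\begin{equation}\label{eq:LW}
 \|\Delta\|_{\LOCC}
 \ge 18^{-m/2}\Bigl(\sum_{I\subseteq[m]}\|\Tr_I\Delta\|_2^2\Bigr)^{1/2}
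 \ge 18^{-m/2}\|\Delta\|_2 .
\end{equation}
Their proof is a fourth-moment estimate for one fixed product measurement.
It gives the upper bound $(18d)^{m/2}$ for the hiding ratio of $m$ systems of
dimension $d$. The optimal dependence on $m$ for LOCC was left undetermined.
This dependence is the dominant effect when there are many small parties:
for qubits the bound is $6^{m/2}$, while the square root of the dimension is
$2^{m/2}$. Generic pairs of states were studied by Aubrun and Lancien
\cite{AL}.

More is known for the larger class of separable measurements. As observed in
\cite{LW}, lower bounds for their norm follow from the separable balls of
Gurvits and Barnum \cite{GB03}. The improved balls in \cite{GB05} give the
exponential order $(2-1/d)^{-m/2}$ in local dimension $d$. For qubits this
order is optimal, by the work of Aubrun and Szarek \cite{AS} and of Hildebrand
\cite{Hildebrand}. However, a separable measurement need not be implementable
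by LOCC \cite{Bennett}, so these estimates do not supply a protocol.

Here we find the sharp dependence on $m$ for LOCC. The main inequality has a
simple probabilistic form. Discard each party independently with probability
$1/3$. Then the root mean square of the Hilbert--Schmidt norm of the remaining
operator is at most the LOCC norm of the original one, and $1/3$ is the
smallest probability with this property (Theorem~\ref{thm:A}). This yields the
optimal constant in the first inequality of \eqref{eq:LW}, and the optimal
order of the Hilbert--Schmidt constant (Theorem~\ref{thm:B}). It also leads to
the exact exponential rate of data hiding for qubits (Theorem~\ref{thm:C}).
Finally, we show that an exponential factor beyond the square root of the
total dimension persists however large the local dimension is
(Theorem~\ref{thm:D}).

We now fix the definitions. Write $[m]:=\{1,\ldots,m\}$ and
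\[
 \mathcal H:=\CC^{d_1}\otimes\cdots\otimes\CC^{d_m},\qquad d_j\ge2 .
\]
A \emph{measurement} is a finite family $(M_k)$ of positive semidefinite
operators with sum $\Id$. For a class $\mathcal M$ of measurements and a
Hermitian operator $\Delta$, put
\[
 \|\Delta\|_{\mathcal M}:=\sup_{(M_k)\in\mathcal M}\sum_k|\Tr(M_k\Delta)| .
\]
The optimal probability of identifying one of two equally likely states
$\rho_0,\rho_1$ by means of $\mathcal M$ is
\begin{equation}\label{eq:success}
 \frac12+\frac14\|\rho_0-\rho_1\|_{\mathcal M}.
\end{equation}
A measurement is \emph{one-way} if its elements have the form
\[
 E_{k_1}\otimes E^{k_1}_{k_2}\otimes\cdots\otimes
 E^{k_1,\ldots,k_{m-1}}_{k_m},
\]
where $(E^{k_1,\ldots,k_{j-1}}_{k_j})_{k_j}$ is a measurement on $\CC^{d_j}$
for each choice of the upper indices. Thus the parties measure once, in order,
and each knows the earlier outcomes. We denote this class by $\to$. A
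measurement is \emph{separable} if each element is a sum of tensor products of
positive semidefinite operators. The only property of LOCC that we need is
that it lies between these two classes:
\[
 \|\Delta\|_{\to}\le\|\Delta\|_{\LOCC}\le\|\Delta\|_{\SEP}\le\|\Delta\|_1 .
\]
For $0\le\theta\le1$, define
\[
 N_\theta(\Delta):=\Bigl(\sum_{I\subseteq[m]}
 \theta^{|I|}(1-\theta)^{m-|I|}\,\|\Tr_I\Delta\|_2^2\Bigr)^{1/2},
\]
where $\Tr_I$ is the partial trace over the parties in $I$.

\begin{mainthm}\label{thm:A}
Let $1/3\le\theta\le1$. For every $m\ge1$, all local dimensions, and every
Hermitian operator $\Delta$ on $\mathcal H$,
\begin{equation}\label{eq:main}
 \|\Delta\|_{\to}\ge N_\theta(\Delta).
\end{equation}
Equality holds for pure product states, also when $\to$ is replaced by $\LOCC$
or $\SEP$. The value $1/3$ is optimal: if $\theta<1/3$, the supremum of
$N_\theta(\Delta)/\|\Delta\|_{\SEP}$ grows exponentially with $m$.
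\end{mainthm}

The choice $\theta=1/2$ shows that the best constant in the first inequality
of \eqref{eq:LW} is exactly $2^{-m/2}$. Unlike the measurement in \cite{LW},
ours depends on $\Delta$ and uses communication.

For the ordinary Hilbert--Schmidt norm the answer is determined up to an
absolute factor. Put
\[
 \kappa_{\mathcal M}(\mathcal H):=
 \inf_{\Delta\ne0}\frac{\|\Delta\|_{\mathcal M}}{\|\Delta\|_2}.
\]

\begin{mainthm}\label{thm:B}
For every $m\ge1$ and all $d_1,\ldots,d_m\ge2$,
\[
 \Bigl(\frac23\Bigr)^{(m-1)/2}
 \le\kappa_{\to}(\mathcal H)\le\kappa_{\LOCC}(\mathcal H)
 \le\kappa_{\SEP}(\mathcal H)\le2\Bigl(\frac23\Bigr)^{m/2}.
\]
\end{mainthm}

The \emph{data hiding ratio} of $(\CC^d)^{\otimes m}$ against $\mathcal M$ is
\[
 R_{\mathcal M}(m,d):=\sup_{\Delta\ne0}
 \frac{\|\Delta\|_1}{\|\Delta\|_{\mathcal M}} .
\]
We abbreviate $L_m:=\sqrt{m\log(8m+1)}$.

\begin{mainthm}[Qubits]\label{thm:C}
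For every $m\ge1$,
\begin{equation}\label{eq:qubits}
 \frac{3^{m/2}}{12L_m}\le R_{\SEP}(m,2)\le R_{\LOCC}(m,2)
 \le R_{\to}(m,2)\le3^{m/2}.
\end{equation}
In particular, $R_{\LOCC}(m,2)^{1/m}\to\sqrt3$. In terms of states:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item any two orthogonal states of $m$ qubits can be distinguished by one-way
measurements with success probability at least $\frac12+\frac12\,3^{-m/2}$;
\item there are two orthogonal states of $m$ qubits for which every separable
measurement has success probability at most $\frac12+6L_m3^{-m/2}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Higher local dimension]\label{thm:D}
For all $m\ge1$ and $d\ge2$,
\begin{equation}\label{eq:qudits}
 \frac{(d+1)^{m/2}}{6\sqrt{2d}\,L_m}\le R_{\SEP}(m,d)
 \le R_{\to}(m,d)\le\Bigl(\frac{3d}2\Bigr)^{m/2}.
\end{equation}
If $m$ is even, then also
\begin{equation}\label{eq:paired}
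 R_{\SEP}(m,d)\ge\frac{\bigl(\sqrt5\,\lfloor d/2\rfloor\bigr)^{m/2}}{12L_m}.
\end{equation}
Consequently, for even $m$ and every $d\ge2$,
\begin{equation}\label{eq:uniform}
 \frac1{38L_m}\Bigl(\frac{21}{20}\Bigr)^{m/2}
 \le\frac{R_{\LOCC}(m,d)}{d^{m/2}}\le\Bigl(\frac32\Bigr)^{m/2}.
\end{equation}
\end{mainthm}

We do not decide whether the factor $L_m$ in \eqref{eq:qubits} is necessary,
and we do not determine the exact exponential rate of $R_{\LOCC}(m,d)$ for
$d\ge3$. By \eqref{eq:paired}, that rate is larger than $\sqrt{d+1}$ when $d$
is large.

\subsection*{Proof architecture}
The upper bounds on hiding are proved by removing one party at a time.
Induction through a norm bound for positive maps into a Euclidean cone is the
method of Gurvits and Barnum \cite{GB03,GB05}. We add two ingredients. The
first is a sharp one-party inequality, valid in every dimension and containing
a partial trace term. The second is the observation that convex duality turns
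this inequality into a measurement for the party being removed, so that the
induction produces a protocol.

\begin{center}
\begin{tabular}{ll}
\toprule
Result & Ingredients\\
\midrule
Theorems~\ref{thm:A} and~\ref{thm:B}
 & one-party measurement (Proposition~\ref{prop:one-party}),\\
 & quaternionic example (Lemma~\ref{lem:quaternion})\\
Theorem~\ref{thm:C}
 & Theorem~\ref{thm:B}, traceless Gaussian operators
   (Proposition~\ref{prop:gaussian})\\
Theorem~\ref{thm:D}
 & the same, and a pairing identity (Lemma~\ref{lem:pairing})\\
\bottomrule
\end{tabular}
\end{center}

\section{Notation and preliminaries}

Complex inner products are linear in the second variable, and $|x|$ is the
Euclidean norm. The trace norm and the Hilbert--Schmidt norm are denoted by
$\|\cdot\|_1$ and $\|\cdot\|_2$. We regard the space $\Herm(\mathcal H)$ of
Hermitian operators as a real Hilbert space with inner product $\Tr(AB)$. For
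a system with no parties this space is $\RR$, and all the norms above are the
absolute value. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and
$\sigma_0$ is the identity on $\CC^2$. A \emph{product vector} is a vector
$x_1\otimes\cdots\otimes x_m$, not necessarily normalized.

Let $\mathcal E$ be a real Hilbert space and let
$\Phi:\Herm(\CC^d)\to\mathcal E$ be linear. For any orthonormal basis
$(B_\alpha)$ of $\Herm(\CC^d)$, set
\[
 \|\Phi\|_{\HS}^2:=\sum_\alpha\|\Phi(B_\alpha)\|^2 .
\]
We extend $\Phi$ complex linearly to all $d\times d$ matrices, with values in
the Hilbert complexification of $\mathcal E$. The family $(B_\alpha)$ is also
an orthonormal basis of the complex matrix space. Hence, for every orthonormal
basis $(e_i)$ of $\CC^d$,
\begin{equation}\label{eq:HS-units}
 \|\Phi\|_{\HS}^2=\sum_{i,j=1}^d\|\Phi(e_ie_j^*)\|^2 .
\end{equation}

All our upper bounds for the separable norm come from the following standard
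remark.

\begin{lemma}\label{lem:sep}
Let $W,T\in\Herm(\mathcal H)$ satisfy
\begin{equation}\label{eq:domination}
 |\langle x,Wx\rangle|\le\langle x,Tx\rangle
 \qquad\text{for every product vector }x .
\end{equation}
Then $\|W\|_{\SEP}\le\Tr T$. The same bound holds if the local spaces are
enlarged and $W$ is extended by zero.
\end{lemma}

\begin{proof}
Each element $M_k$ of a separable measurement is a finite sum of operators
$xx^*$ with $x$ a product vector. Thus $|\Tr(M_kW)|\le\Tr(M_kT)$, and
summation over $k$ proves the first assertion. The orthogonal projection from
the enlarged system onto $\mathcal H$ maps product vectors to product vectors.
Therefore \eqref{eq:domination} is preserved when $W$ and $T$ are both
extended by zero.
\end{proof}

\section{One-party estimates}

Throughout this section, $\mathcal E$ is a real Hilbert space and
$\Phi:\Herm(\CC^d)\to\mathcal E$ is linear.

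\subsection{Maps dominated on pure states}

\begin{lemma}\label{lem:dominated}
Suppose that $\rho\in\Herm(\CC^d)$ satisfies
\begin{equation}\label{eq:pure-bound}
 \|\Phi(xx^*)\|\le\langle x,\rho x\rangle\qquad(x\in\CC^d).
\end{equation}
Then, for $1/3\le\theta\le1$,
\begin{equation}\label{eq:one-party}
 (1-\theta)\|\Phi\|_{\HS}^2+\theta\|\Phi(\Id)\|^2\le(\Tr\rho)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pure-bound}, $\rho$ is positive semidefinite. If $\rho=0$, then
$\Phi=0$. Otherwise we may rescale and assume that $\Tr\rho=1$. Let $(e_i)$ be
an orthonormal basis of eigenvectors of $\rho$, and put
\[
 w_{ij}:=\Phi(e_ie_j^*),\qquad s:=\sum_iw_{ii}=\Phi(\Id).
\]

We first estimate the off-diagonal terms. For $z$ in the torus $\TT^d$, the
vector $x=\sum_iz_ie_i$ satisfies $\langle x,\rho x\rangle=1$. Hence
\[
 \Bigl\|s+\sum_{i\ne j}z_i\overline{z_j}\,w_{ij}\Bigr\|\le1
 \qquad(z\in\TT^d).
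\]
The characters $z_i\overline{z_j}$, $i\ne j$, are distinct and nonconstant, so
Parseval's identity gives
\begin{equation}\label{eq:off-diagonal}
 \|s\|^2+\sum_{i\ne j}\|w_{ij}\|^2\le1 .
\end{equation}

For the diagonal terms we claim that
\begin{equation}\label{eq:diagonal}
 \sum_i\|w_{ii}\|^2\le\frac{1+\|s\|^2}2 .
\end{equation}
Let $a$ be the largest of the numbers $\|w_{ii}\|$, and let $b$ be the sum of
the other $d-1$. Applying \eqref{eq:pure-bound} to each $e_i$ gives $a+b\le1$.
If $a\le b$, then
\[
 \sum_i\|w_{ii}\|^2\le a(a+b)\le\frac{(a+b)^2}2\le\frac12 .
\]
If $a>b$, the triangle inequality gives $\|s\|\ge a-b>0$, and therefore
\[
 \sum_i\|w_{ii}\|^2\le a^2+b^2=\frac{(a+b)^2+(a-b)^2}2\le\frac{1+\|s\|^2}2 .
\]
This proves \eqref{eq:diagonal}.

By \eqref{eq:HS-units}, \eqref{eq:off-diagonal}, and \eqref{eq:diagonal},
\[
 \|\Phi\|_{\HS}^2\le\frac{3-\|s\|^2}2,
\]
which is \eqref{eq:one-party} for $\theta=1/3$. The case $\theta=1$ follows
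from \eqref{eq:off-diagonal}. The left-hand side of \eqref{eq:one-party} is
affine in $\theta$, so the inequality holds on the whole interval.
\end{proof}

\subsection{From domination to a measurement}

The next lemma is a form of the duality between optimal measurements and
dominating operators that is familiar from quantum detection theory
\cite{Holevo,YKL}.

\begin{lemma}\label{lem:duality}
There are a measurement $(E_k)$ on $\CC^d$ and an operator
$\rho\in\Herm(\CC^d)$ such that \eqref{eq:pure-bound} holds and
\[
 \sum_k\|\Phi(E_k)\|=\Tr\rho .
\]
\end{lemma}

\begin{proof}
Let $C\subseteq\Herm(\CC^d)\times\RR$ be the convex hull of the compact set
\[
 \bigl\{\bigl(xx^*,\|\Phi(xx^*)\|\bigr):|x|=1\bigr\}.
\]
Then $C$ is compact, and its first projection is the set of density matrices.
On that set define the concave function
\[
 G(\tau):=\max\{t:(\tau,t)\in C\}.
\]
The point $\Id/d$ lies in the relative interior of the domain. Consequently,
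$G$ has an affine majorant that agrees with it at $\Id/d$. Every affine
function on the Hermitian matrices of trace one has the form
$\tau\mapsto\Tr(\rho\tau)$ with $\rho$ Hermitian. We thus obtain $\rho$ with
\[
 G(\tau)\le\Tr(\rho\tau)\quad\text{for every density matrix }\tau,
 \qquad G(\Id/d)=\frac{\Tr\rho}d .
\]
For a unit vector $x$ we have
$\|\Phi(xx^*)\|\le G(xx^*)\le\langle x,\rho x\rangle$, and
\eqref{eq:pure-bound} follows by homogeneity.

Since $(\Id/d,G(\Id/d))\in C$, there are finitely many unit vectors $x_k$ and
weights $\lambda_k\ge0$ such that
\[
 \sum_k\lambda_kx_kx_k^*=\frac{\Id}d,\qquad
 \sum_k\lambda_k\|\Phi(x_kx_k^*)\|=\frac{\Tr\rho}d .
\]
The operators $E_k:=d\lambda_kx_kx_k^*$ form the required measurement.
\end{proof}

\begin{proposition}\label{prop:one-party}
There is a measurement $(E_k)$ on $\CC^d$ such that, for $1/3\le\theta\le1$,
\begin{equation}\label{eq:measurement}
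 \sum_k\|\Phi(E_k)\|\ge
 \Bigl((1-\theta)\|\Phi\|_{\HS}^2+\theta\|\Phi(\Id)\|^2\Bigr)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:measurement-HS}
 \sum_k\|\Phi(E_k)\|\ge\sqrt{2/3}\;\|\Phi\|_{\HS}.
\end{equation}
\end{proposition}

\begin{proof}
Take $(E_k)$ and $\rho$ from Lemma~\ref{lem:duality} and apply
Lemma~\ref{lem:dominated}. For \eqref{eq:measurement-HS}, choose $\theta=1/3$
and discard the second term.
\end{proof}

\section{Proof of Theorem A}

The optimality of $1/3$ uses an explicit operator. The existence of qubit
operators of this quality is due to Hildebrand \cite{Hildebrand}; we give a
short construction using quaternions.

\begin{lemma}\label{lem:quaternion}
For all $d_1,\ldots,d_m\ge2$ there is $W\in\Herm(\mathcal H)$ such that
\[
 \|W\|_{\SEP}\le2^m,\qquad \|W\|_2\ge\tfrac12\,6^{m/2},\qquad
 \Tr_IW=0\quad(I\ne\varnothing).
\]
\end{lemma}

\begin{proof}
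We construct $W$ on $m$ qubits and extend it by zero. Let $q_1,q_2,q_3$ be the
standard imaginary quaternion units, and let $(\cdot,\cdot)$ be the real
Euclidean inner product on the quaternions. For $a\in\{1,2,3\}^m$, the product
$q_a:=q_{a_1}\cdots q_{a_m}$ belongs to $\{\pm1,\pm q_1,\pm q_2,\pm q_3\}$.
Hence there is $u\in\{1,q_1,q_2,q_3\}$ such that $q_a=\pm u$ for at least
$3^m/4$ indices $a$. Define
\[
 W:=\sum_{a\in\{1,2,3\}^m}(q_a,u)\,
 \sigma_{a_1}\otimes\cdots\otimes\sigma_{a_m}.
\]
All nontrivial partial traces vanish, and orthogonality of the Pauli products
gives $\|W\|_2^2\ge2^m3^m/4$.

Let $x=x_1\otimes\cdots\otimes x_m$ with $|x_j|=1$. The Bloch vector of $x_j$
has length one, so
\[
 n_j:=\sum_{b=1}^3\langle x_j,\sigma_bx_j\rangle\,q_b
\]
is a unit quaternion. Expanding the product, we find
$\langle x,Wx\rangle=(n_1\cdots n_m,u)$. The quaternion norm is
multiplicative, so $|\langle x,Wx\rangle|\le1$. Lemma~\ref{lem:sep}, with $T$
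the identity of $(\CC^2)^{\otimes m}$, gives $\|W\|_{\SEP}\le2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\theta=1$, inequality \eqref{eq:main} reads
$\|\Delta\|_\to\ge|\Tr\Delta|$ and follows from the trivial measurement. Fix
$1/3\le\theta<1$. We argue by induction on $m$, the case $m=0$ being an
identity.

Let $\mathcal E:=\Herm(\CC^{d_2}\otimes\cdots\otimes\CC^{d_m})$, equipped with
the $(m-1)$-party norm $N_\theta$. Since $\theta<1$, the quadratic form
$N_\theta^2$ is positive definite, and $\mathcal E$ is a real Hilbert space.
Define
\begin{equation}\label{eq:Phi}
 \Phi:\Herm(\CC^{d_1})\longrightarrow\mathcal E,\qquad
 \Phi(E):=\Tr_{\{1\}}\bigl[(E\otimes\Id)\Delta\bigr].
\end{equation}
If $(B_\alpha)$ is an orthonormal basis of $\Herm(\CC^{d_1})$, then
$\Delta=\sum_\alpha B_\alpha\otimes\Phi(B_\alpha)$. Thus, for
$J\subseteq\{2,\ldots,m\}$,
\[
 \|\Tr_J\Delta\|_2^2=\sum_\alpha\|\Tr_J\Phi(B_\alpha)\|_2^2,
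 \qquad
 \Tr_{J\cup\{1\}}\Delta=\Tr_J\Phi(\Id).
\]
Splitting the sum that defines $N_\theta(\Delta)^2$ according to whether
$1\in I$, we obtain
\begin{equation}\label{eq:split}
 N_\theta(\Delta)^2
 =(1-\theta)\|\Phi\|_{\HS}^2+\theta\,N_\theta(\Phi(\Id))^2 .
\end{equation}

After the first party performs a measurement $(E_k)$, the remaining parties
may choose their one-way measurement separately for each outcome $k$. Since
$\Tr[(E_k\otimes M)\Delta]=\Tr[M\Phi(E_k)]$, this shows that
\begin{equation}\label{eq:recursion}
 \|\Delta\|_\to\ge\sum_k\|\Phi(E_k)\|_\to .
\end{equation}
Choose $(E_k)$ by Proposition~\ref{prop:one-party}. The induction hypothesis,
\eqref{eq:measurement}, and \eqref{eq:split} give
\[
 \|\Delta\|_\to\ge\sum_kN_\theta(\Phi(E_k))\ge N_\theta(\Delta).
\]
This proves \eqref{eq:main}.

If $\Delta$ is a pure product state, every $\Tr_I\Delta$ has Hilbert--Schmidt
norm one, and every measurement gives $\sum_k|\Tr(M_k\Delta)|=1$. Hence
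equality holds. Finally, the operator in Lemma~\ref{lem:quaternion} satisfies
\[
 \frac{N_\theta(W)}{\|W\|_{\SEP}}
 =\frac{(1-\theta)^{m/2}\|W\|_2}{\|W\|_{\SEP}}
 \ge\frac12\Bigl(\frac{3(1-\theta)}2\Bigr)^{m/2},
\]
and the right-hand side grows exponentially when $\theta<1/3$.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}
We prove by induction that
\begin{equation}\label{eq:HS-lower}
 \|\Delta\|_\to\ge(2/3)^{(m-1)/2}\|\Delta\|_2 .
\end{equation}
For $m=1$, measuring in an eigenbasis of $\Delta$ gives
$\|\Delta\|_\to=\|\Delta\|_1\ge\|\Delta\|_2$. For $m\ge2$, use the map
\eqref{eq:Phi}, now with the Hilbert--Schmidt norm on $\mathcal E$. Then
$\|\Phi\|_{\HS}=\|\Delta\|_2$. With the measurement from
Proposition~\ref{prop:one-party}, inequalities \eqref{eq:recursion} and
\eqref{eq:measurement-HS} yield
\[
 \|\Delta\|_\to\ge(2/3)^{(m-2)/2}\sum_k\|\Phi(E_k)\|_2
 \ge(2/3)^{(m-1)/2}\|\Delta\|_2 .
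\]
For the upper bound, Lemma~\ref{lem:quaternion} gives
$\kappa_{\SEP}(\mathcal H)\le2\cdot2^m/6^{m/2}=2(2/3)^{m/2}$.
\end{proof}

On $(\CC^d)^{\otimes m}$ we have $\|\Delta\|_1\le d^{m/2}\|\Delta\|_2$.
Therefore \eqref{eq:HS-lower} implies
\begin{equation}\label{eq:R-upper}
 R_\to(m,d)\le\sqrt{2/3}\,\Bigl(\frac{3d}2\Bigr)^{m/2}.
\end{equation}

\section{Traceless Gaussian operators}

To approach \eqref{eq:R-upper}, an operator must have a small separable norm
and a nearly flat spectrum. We obtain both properties from a Gaussian operator
that is traceless in every factor. The geometry of these tensors, and net
estimates of the kind used below, underlie the volume bounds of Aubrun and
Szarek \cite{AS}. In what follows, the $g_a$ are independent standard real
Gaussian variables.

\subsection{The trace norm}

\begin{lemma}\label{lem:trace}
Let $(K_a)$ be a finite family of Hermitian $D\times D$ matrices with
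$\sum_aK_a^2=v\Id$ and $v>0$. Then $W:=\sum_ag_aK_a$ satisfies
\[
 \E\|W\|_1\ge D\sqrt{v/3}.
\]
\end{lemma}

\begin{proof}
We have $\E\Tr W^2=Dv$. By Cauchy--Schwarz,
$|\Tr(K_aK_bK_aK_b)|\le\|K_aK_b\|_2^2=\Tr(K_a^2K_b^2)$. The Gaussian
fourth-moment formula therefore gives
\[
 \E\Tr W^4=\sum_{a,b}\bigl(2\Tr(K_a^2K_b^2)+\Tr(K_aK_bK_aK_b)\bigr)\le3Dv^2 .
\]
H\"older's inequality, applied jointly to the expectation and the sum over
eigenvalues, gives
\[
 \E\Tr W^2\le(\E\|W\|_1)^{2/3}(\E\Tr W^4)^{1/3}.
\]
Thus $\E\|W\|_1\ge(Dv)^{3/2}/(3Dv^2)^{1/2}$, as claimed.
\end{proof}

\subsection{The supremum over product vectors}

Let $G_1,\ldots,G_{d^2-1}$ be traceless Hermitian $d\times d$ matrices with
$\Tr(G_aG_b)=d\,\delta_{ab}$. Together with $\Id$, and after division by
$\sqrt d$, they form an orthonormal basis $(B_\alpha)$ of $\Herm(\CC^d)$. The
sum $\sum_\alpha B_\alpha B_\alpha^*$ is the same for every orthonormal basis
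of the complex matrix space, and for the matrix units it equals $d\Id$. This
observation and Parseval's identity for $xx^*$ give
\begin{equation}\label{eq:basis}
 \sum_aG_a^2=(d^2-1)\Id,\qquad
 \sum_a\langle x,G_ax\rangle^2=d-1\quad(|x|=1).
\end{equation}
Define
\begin{equation}\label{eq:V}
 V:=\sum_{a\in[d^2-1]^m}g_a\,G_{a_1}\otimes\cdots\otimes G_{a_m},
\end{equation}
and let $S(V)$ be the maximum of $|\langle x,Vx\rangle|$ over unit product
vectors $x$.

\begin{lemma}\label{lem:supremum}
For all $m\ge1$ and $d\ge2$,
\[
 \E S(V)\le2\sqrt{6d}\,L_m\,(d-1)^{m/2}.
\]
\end{lemma}

\begin{proof}
By the volume bound, the unit sphere of $\CC^d$ has a $1/(4m)$-net with at
most $(8m+1)^{2d}$ points. Let $S_0$ be the maximum of
$|\langle x,Vx\rangle|$ over the product vectors whose factors lie in this
net. There are at most $N:=(8m+1)^{2dm}$ such vectors.

For unit vectors $y,y'\in\CC^d$ we have
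$\|yy^*-y'(y')^*\|_1\le2|y-y'|$. The quantity $\langle x,Vx\rangle$ is linear
in each projection $x_jx_j^*$. Diagonalizing $yy^*-y'(y')^*$, we see that
replacing one factor $y$ of a unit product vector by $y'$ changes this
quantity by at most $2|y-y'|\,S(V)$. Replacing the $m$ factors successively by
net points gives
\[
 S(V)\le S_0+m\cdot\frac{2}{4m}\,S(V),
\]
so that $S(V)\le2S_0$.

By \eqref{eq:basis}, for each unit product vector $x$ the variable
$\langle x,Vx\rangle$ is a centered real Gaussian with variance $(d-1)^m$. The
expected maximum of the moduli of at most $N$ such variables is at most
$(d-1)^{m/2}\sqrt{2\log(2N)}$; see \cite[Section~2.5]{BLM}. Since
$\log(2N)\le3dm\log(8m+1)=3dL_m^2$, the lemma follows.
\end{proof}

Let $R^0_{\SEP}(m,d)$ be the supremum of $\|\Delta\|_1/\|\Delta\|_{\SEP}$ over
nonzero Hermitian $\Delta$ with $\Tr\Delta=0$. It is attained by compactness,
and it is at most $R_{\SEP}(m,d)$.

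\begin{proposition}\label{prop:gaussian}
For all $m\ge1$ and $d\ge2$,
\[
 R^0_{\SEP}(m,d)\ge\frac{(d+1)^{m/2}}{6\sqrt{2d}\,L_m}.
\]
\end{proposition}

\begin{proof}
The operator $V$ is traceless. Lemma~\ref{lem:sep}, with $T=S(V)\Id$, gives
$\|V\|_{\SEP}\le d^mS(V)$. Hence
\[
 \E\|V\|_1\le R^0_{\SEP}(m,d)\,d^m\,\E S(V).
\]
By \eqref{eq:basis}, Lemma~\ref{lem:trace} applies with $D=d^m$ and
$v=(d^2-1)^m$. Together with Lemma~\ref{lem:supremum}, it yields
\[
 R^0_{\SEP}(m,d)\ge
 \frac{(d^2-1)^{m/2}}{\sqrt3\cdot2\sqrt{6d}\,L_m(d-1)^{m/2}}
 =\frac{(d+1)^{m/2}}{6\sqrt{2d}\,L_m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
The two bounds in \eqref{eq:qubits} follow from
Proposition~\ref{prop:gaussian} and \eqref{eq:R-upper} with $d=2$. Orthogonal
states satisfy $\|\rho_0-\rho_1\|_1=2$, so (i) follows from
\eqref{eq:success} and \eqref{eq:R-upper}.

For (ii), choose a traceless $\Delta$ attaining $R^0_{\SEP}(m,2)$, normalized
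by $\|\Delta\|_1=2$. Its positive and negative parts are orthogonal states
$\rho_0,\rho_1$. Proposition~\ref{prop:gaussian} gives
\[
 \|\rho_0-\rho_1\|_{\SEP}\le24L_m3^{-m/2},
\]
and \eqref{eq:success} completes the proof.
\end{proof}

\section{Higher local dimension}

In Proposition~\ref{prop:gaussian} the gain over $d^{m/2}$ is
$(1+1/d)^{m/2}$, which disappears as $d\to\infty$. To keep a fixed gain, we
group the parties in pairs and make each pair behave like one party of
dimension four. The tool is the swap operator, which also underlies the
hiding schemes of Eggeling and Werner \cite{EW}.

\subsection{A pairing identity}

Let $k\ge1$, and consider two parties, each with space $\CC^k\otimes\CC^2$.
Let $F$ exchange their two copies of $\CC^k$. For $0\le\mu,\nu\le3$, put
\[
 K_{\mu\nu}:=F\otimes\sigma_\mu\otimes\sigma_\nu,\qquad
 G_{\mu\nu}:=\sigma_\mu\otimes\sigma_\nu^{\mathsf T}.
\]
In $K_{\mu\nu}$, the matrices $\sigma_\mu$ and $\sigma_\nu$ act on the qubits
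of the first and second party, respectively. The operators $G_{\mu\nu}$ act on
an auxiliary space $\CC^4=\CC^2\otimes\CC^2$. Each $K_{\mu\nu}$ is a Hermitian
unitary. Moreover, $\Tr K_{00}=4k$, and the other fifteen are traceless.

\begin{lemma}\label{lem:pairing}
For all $x,y\in\CC^k\otimes\CC^2$ there is $z\in\CC^4$ such that
\[
 \langle x\otimes y,K_{\mu\nu}(x\otimes y)\rangle
 =\langle z,G_{\mu\nu}z\rangle\qquad(0\le\mu,\nu\le3).
\]
\end{lemma}

\begin{proof}
Write $x=\sum_sx_s\otimes e_s$ and $y=\sum_ty_t\otimes e_t$, where
$x_s,y_t\in\CC^k$ and $s,t\in\{1,2\}$. Set $z_{st}:=\langle y_t,x_s\rangle$.
Then
\begin{align*}
 \langle x\otimes y,K_{\mu\nu}(x\otimes y)\rangle
 &=\sum_{s,t,s',t'}\langle x_s,y_{t'}\rangle\langle y_t,x_{s'}\rangle
   (\sigma_\mu)_{ss'}(\sigma_\nu)_{tt'}\\
 &=\sum_{s,t,s',t'}\overline{z_{st'}}\,
   (\sigma_\mu)_{ss'}(\sigma_\nu^{\mathsf T})_{t't}\,z_{s't}
 =\langle z,G_{\mu\nu}z\rangle.\qedhere
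\end{align*}
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}
Inequality \eqref{eq:qudits} follows from Proposition~\ref{prop:gaussian} and
\eqref{eq:R-upper}.

To prove \eqref{eq:paired}, write $m=2r$ and $k:=\lfloor d/2\rfloor$. Let $A$
be the set of the fifteen pairs $(\mu,\nu)\ne(0,0)$. Using the same Gaussian
coefficients in both sums, define
\[
 W:=\sum_{a\in A^r}g_a\,K_{a_1}\otimes\cdots\otimes K_{a_r},\qquad
 V:=\sum_{a\in A^r}g_a\,G_{a_1}\otimes\cdots\otimes G_{a_r}.
\]
Here $W$ is a traceless operator on $m$ parties of dimension $2k$, and $V$ is
the operator \eqref{eq:V} for $r$ parties of dimension four.

Let $X$ be a product vector of the $m$ parties. Applying
Lemma~\ref{lem:pairing} to each pair gives a product vector
$Z=z_1\otimes\cdots\otimes z_r$ with
\[
 \langle X,WX\rangle=\langle Z,VZ\rangle,\qquad
 \langle X,K_{00}^{\otimes r}X\rangle=|Z|^2 .
\]
Thus \eqref{eq:domination} holds with $T=S(V)K_{00}^{\otimes r}$. Extend $W$
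by zero to $(\CC^d)^{\otimes m}$. Lemmas~\ref{lem:sep} and~\ref{lem:supremum}
give
\[
 \E\|W\|_{\SEP}\le(4k)^r\,\E S(V)\le(4k)^r\cdot2\sqrt{24}\,L_r\,3^{r/2}.
\]
Extension by zero does not change the trace norm. Lemma~\ref{lem:trace}, with
$D=(2k)^{2r}$ and $v=15^r$, therefore gives
\[
 \E\|W\|_1\ge(4k^2)^r\,15^{r/2}/\sqrt3 .
\]
Since $\E\|W\|_1\le R_{\SEP}(m,d)\,\E\|W\|_{\SEP}$ and $\sqrt2\,L_r\le L_m$,
we conclude that
\[
 R_{\SEP}(m,d)\ge\frac{(\sqrt5\,k)^r}{12\sqrt2\,L_r}
 \ge\frac{(\sqrt5\,k)^{m/2}}{12L_m}.
\]

It remains to deduce the lower bound in \eqref{eq:uniform}. If $d\le20$, then
$d+1\ge21d/20$ and $6\sqrt{2d}<38$, so \eqref{eq:qudits} suffices. If
$d\ge21$, then $\lfloor d/2\rfloor\ge10d/21$. Since $10\sqrt5/21>21/20$,
inequality \eqref{eq:paired} covers this case.
\end{proof}

\section{An estimation consequence}

By duality, Theorem~\ref{thm:B} provides bounded unbiased estimators for
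arbitrary observables.

\begin{corollary}\label{cor:estimation}
Let $O\in\Herm(\mathcal H)$ and $\Lambda>(3/2)^{(m-1)/2}\|O\|_2$. There are a
one-way measurement $(M_k)$ and numbers $f_k\in[-\Lambda,\Lambda]$ such that
\begin{equation}\label{eq:estimator}
 O=\sum_kf_kM_k .
\end{equation}
Thus the output $f_k$ has mean $\Tr(O\rho)$ in every state $\rho$. Conversely,
on every $\mathcal H$ there is $O\ne0$ for which any representation
\eqref{eq:estimator} by a separable measurement has
$\max_k|f_k|\ge\frac12(3/2)^{m/2}\|O\|_2$.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the set of operators $\sum_kf_kM_k$ with $(M_k)$ one-way
and $|f_k|\le1$. This set is convex, because the first party can choose
between two protocols at random and include the choice in its outcome. Its
support function is $\|\cdot\|_\to$. By \eqref{eq:HS-lower}, the closure of
$\mathcal C$ contains the Hilbert--Schmidt ball of radius $(2/3)^{(m-1)/2}$.
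In finite dimensions, a convex set contains the interior of its closure. Hence
$O/\Lambda\in\mathcal C$.

For the converse, take $O=W$ from Lemma~\ref{lem:quaternion}. If
\eqref{eq:estimator} holds with a separable measurement, then
\[
 \|W\|_2^2=\sum_kf_k\Tr(M_kW)\le\max_k|f_k|\,\|W\|_{\SEP}
 \le2(2/3)^{m/2}\|W\|_2\max_k|f_k| .\qedhere
\]
\end{proof}

\end{document}
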